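\documentclass[12pt]{amsproc}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}
\title[Commutators and the Fitting subgroup]{Conjugacy classes of commutators and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{20E45, 20F24, 20D25}
\keywords{Coprime commutators, conjugacy classes, Fitting subgroup}

\begin{abstract}
A commutator of two elements of coprime orders in a finite group $G$ is called coprime. Detomi, Morigi and Shumyatsky proved that if each coprime commutator has at most $n$ conjugates, then $G$ contains a nilpotent subgroup whose index is bounded in terms of $n$. We give a short elementary proof, which shows that the index of the Fitting subgroup divides $n!$. The same argument gives the same bound for anti-coprime commutators.
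\end{abstract}

\maketitle

\section{Introduction}

A bound on the sizes of conjugacy classes has strong consequences for a group, even if it is imposed on only some of the classes. Let $x^G$ denote the class of an element $x$ in a group $G$, let $n$ be a positive integer, and call a quantity $n$-bounded if it does not exceed some function of $n$. B.~H.~Neumann \cite{bhn} showed that $|G'|$ is $n$-bounded when no class has more than $n$ elements. If this is assumed only for the classes of commutators $[a,b]=a^{-1}b^{-1}ab$, then $|G''|$ is $n$-bounded, by a theorem of Dierings and Shumyatsky \cite{dieshu}. Under the same assumption Eberhard and Shumyatsky \cite{eber} found a subgroup of $n$-bounded index which is nilpotent of class at most $4$.

From now on all groups are finite, and $\pi(a)$ is the set of primes dividing the order of an element $a$. A commutator $[a,b]$ is called \emph{coprime} if $\pi(a)$ and $\pi(b)$ are disjoint, and \emph{anti-coprime} if they are equal. Detomi, Morigi and Shumyatsky \cite[Theorem 1.1]{DMS} proved that a group whose coprime commutators have at most $n$ conjugates contains a nilpotent subgroup of $n$-bounded index. The purpose of this note is to give a simple proof of their theorem, in the following explicit form. Here $F(G)$ is the Fitting subgroup, the largest nilpotent normal subgroup of $G$.

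\begin{theorem}\label{main}
If every coprime commutator of a finite group $G$ has at most $n$ conjugates, then $[G:F(G)]$ divides $n!$.
\end{theorem}

The proof in \cite{DMS} uses the Feit--Thompson theorem \cite{ft} and Hall--Higman theory \cite{hh} to reduce to soluble groups of bounded Fitting height. An induction then leads to a question about coprime action, which is settled by means of a theorem of Shumyatsky \cite{shu} and the main result of \cite{eber}. No explicit bound is given there.

The proof below needs none of these results and does not distinguish between soluble and insoluble groups. Its deepest ingredients are Sylow's theorem and the Frattini argument. After a standard reduction, a Sylow subgroup $P$ acts faithfully on a direct product of minimal normal subgroups of $G$. We take an element $g\in P$ that acts nontrivially on as many factors as possible, and obtain from it a single coprime commutator $[a,g]$ on whose conjugacy class $P$ acts faithfully.

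Replacing $[a,g]$ by $[a,g,g]=[[a,g],g]$ gives the anti-coprime analogue.

\begin{theorem}\label{anti}
If every anti-coprime commutator of a finite group $G$ has at most $n$ conjugates, then $[G:F(G)]$ divides $n!$.
\end{theorem}

This reduces \cite[Theorem 1.2]{DMS}, stated next, to nilpotent groups. For those we quote \cite{eber}, just as is done in \cite{DMS}; that step is not simplified here.

\begin{corollary}\label{class4}
Under the hypothesis of Theorem \ref{anti}, some subgroup $H$ of $n$-bounded index in $G$ is nilpotent of class at most $4$ and has $\gamma_4(H)$ of $n$-bounded order.
\end{corollary}

The closest antecedent of the argument is \cite[Lemma 3.2]{DMS}, which treats direct products of nonabelian simple groups with the help of the Feit--Thompson theorem. The idea of assembling one commutator from several direct factors and passing to the core of its centralizer comes from there. The added step is the choice of $g$, which makes this idea work in an arbitrary finite group. It is a version of the familiar observation that a linear code projects injectively onto the support of a word of maximum weight.

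Section \ref{sec:prelim} recalls some standard facts. Theorem \ref{main} is proved in Section \ref{sec:coprime}, and the two statements on anti-coprime commutators in Section \ref{sec:anti}.

\section{Preliminaries}\label{sec:prelim}

We write $\Phi(G)$ for the Frattini subgroup of $G$ and, for a prime $p$, we write $O_p(G)$ for the largest normal $p$-subgroup. Thus $F(G)$ is the direct product of the subgroups $O_p(G)$. The socle of $G$ is the subgroup generated by all minimal normal subgroups; it is the direct product of some of them.

The next two lemmas are textbook material going back to Gasch\"utz \cite{ga}. Their proofs are included so that the whole argument is on view.

\begin{lemma}\label{frattini}
If $O_p(G)=1$, then $\Phi(G)$ is a $p'$-group and $O_p(G/\Phi(G))=1$.
\end{lemma}

\begin{proof}
Let $L/\Phi(G)=O_p(G/\Phi(G))$ and let $Q$ be a Sylow $p$-subgroup of $L$. Then $L=\Phi(G)Q$, and the Frattini argument gives $G=\Phi(G)N_G(Q)$. Hence $Q$ is normal in $G$, so $Q=1$. Thus $L$ is a $p'$-group, and both claims follow.
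\end{proof}

\begin{lemma}\label{socle}
If $\Phi(G)=1$ and $S$ is the socle of $G$, then $C_G(S)=Z(S)$.
\end{lemma}

\begin{proof}
Put $A=Z(S)$ and choose a subgroup $H$ minimal subject to $G=AH$. As $A$ is abelian, $D=A\cap H$ is normal in $G$. If some maximal subgroup $M$ did not contain $D$, we would have $G=DM$, hence $H=D(H\cap M)$ and $G=A(H\cap M)$, against the choice of $H$. So $D\le\Phi(G)=1$.

Now $C_H(S)$ is normalized by $H$ and centralized by $A$, so it is normal in $G$. It meets $S$ in $D=1$, and is therefore trivial. Consequently $C_G(S)=AC_H(S)=A$.
\end{proof}

\section{Bounded classes of coprime commutators}\label{sec:coprime}

Both theorems rest on the following lemma, which involves no assumption on class sizes.

\begin{lemma}\label{key}
Suppose that $O_p(G)=\Phi(G)=1$, and let $P\neq1$ be a Sylow $p$-subgroup of $G$. Then there are an element $g\in P$ and a direct product $N_1\times\dots\times N_r$ of minimal normal subgroups of $G$ such that
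\begin{itemize}
\item[\rm (a)] $g$ centralizes none of $N_1,\dots,N_r$;
\item[\rm (b)] if $x=x_1\cdots x_r$, where $1\neq x_i\in N_i$ for each $i$, then $P$ acts faithfully on $x^G$ by conjugation.
\end{itemize}
\end{lemma}

\begin{proof}
Write the socle as a direct product $S=N_1\times\dots\times N_k$ of minimal normal subgroups of $G$. By Lemma \ref{socle} the normal subgroup $C_G(S)$ is abelian. Since $O_p(G)=1$, it is a $p'$-group, and so $C_P(S)=1$.

Choose $g\in P$ acting nontrivially on as many of the $N_i$ as possible, and number the factors so that these are $N_1,\dots,N_r$. Then (a) holds.

Let $x$ be as in (b), and let $K$ be the kernel of the action of $G$ on $x^G$. Since $K$ centralizes $x$ and normalizes each direct factor, it centralizes each $x_i$. Thus, for $i\le r$, the subgroup $C_{N_i}(K)$ is nontrivial and normal in $G$, so it equals $N_i$.

Now take $h\in P\cap K$. For $i\le r$ the element $gh$ acts on $N_i$ as $g$ does, hence nontrivially. For $i>r$ it acts on $N_i$ as $h$ does. By the choice of $g$, it follows that $h$ centralizes $N_i$ for $i>r$ as well. Therefore $h\in C_P(S)=1$.
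\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypothesis passes to quotients. Indeed, any element $\bar a$ of a quotient has a preimage $a$ with $\pi(a)=\pi(\bar a)$, namely the $\pi(\bar a)$-part of an arbitrary preimage, and class sizes do not increase in a quotient.

Fix a prime $p$ and a Sylow $p$-subgroup $P$ of $G$. The $p$-part of $[G:F(G)]$ is $[P:O_p(G)]$, so it is enough to show that this number divides $n!$. Factor out $O_p(G)$, and then the Frattini subgroup of the quotient. By Lemma \ref{frattini} this leaves $[P:O_p(G)]$ unchanged and allows us to assume that $O_p(G)=\Phi(G)=1$. We may also assume that $P\ne1$.

Take $g$ and $N_1,\dots,N_r$ from Lemma \ref{key}. No $N_i$ is a $p$-group, so by minimality each $N_i$ is generated by its $p'$-elements. By (a) there are therefore $p'$-elements $a_i\in N_i$ with $[a_i,g]\neq1$. The product $a=a_1\cdots a_r$ is again a $p'$-element, and so
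\[
x=[a,g]=[a_1,g]\cdots[a_r,g]
\]
is a coprime commutator. By (b), the group $P$ acts faithfully on the set $x^G$, which has at most $n$ elements. Hence $|P|$ divides $n!$.
\end{proof}

The proof treats one prime at a time. It shows that $P/O_p(G)$ embeds in the symmetric group of degree $n$ as soon as every commutator of a $p'$-element with a $p$-element has at most $n$ conjugates.

On the other hand, in Theorem \ref{main} it would not be enough to consider coprime commutators of elements of prime-power order. Following \cite{ss}, take the direct product of dihedral groups of orders $2q_1,\dots,2q_s$, where the $q_i$ are distinct odd primes. Each such commutator lies in one of the normal subgroups of order $q_i$ and has at most two conjugates, whereas the Fitting subgroup has index $2^s$.

\section{Bounded classes of anti-coprime commutators}\label{sec:anti}

Write $g^{-a}$ for $(g^{-1})^a$. From $[a,g]=g^{-a}g$ we get $[a,g,g]=[g^{-ag},g]$. So, as was observed in \cite{DMS}, the element $[a,g,g]$ is an anti-coprime commutator for all $a,g\in G$.

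\begin{lemma}\label{engel}
Suppose that $O_p(G)=1$ and that a $p$-element $g\in G$ does not centralize a normal subgroup $N$. Then $[a,g,g]\neq1$ for some $a\in N$.
\end{lemma}

\begin{proof}
Otherwise $g$ commutes with $g^a$ for all $a\in N$. Then these conjugates commute with one another and generate a $p$-group $B$ normalized by $N$. For every $a\in N$ we obtain
\[
[a,g]=g^{-a}g\in B\cap N\le O_p(N)\le O_p(G)=1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anti}]
The first two paragraphs of the proof of Theorem \ref{main} apply without change. So we may assume that $O_p(G)=\Phi(G)=1$, and we must show that the order of a Sylow $p$-subgroup $P\neq1$ divides $n!$. Take $g$ and $N_1,\dots,N_r$ from Lemma \ref{key}, and use Lemma \ref{engel} to choose $a_i\in N_i$ with $[a_i,g,g]\neq1$. Then
\[
x=[a_1\cdots a_r,g,g]=[a_1,g,g]\cdots[a_r,g,g]
\]
is an anti-coprime commutator, and $P$ acts faithfully on $x^G$ by Lemma \ref{key}(b). Hence $|P|$ divides $n!$.
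\end{proof}

The following result is needed only for the corollary.

\begin{theorem}[{\cite[Theorem 1.1]{eber}}]\label{es}
Let $F$ be a finite group in which the proportion of triples $(u,v,w)$ with $[u,v,w]=1$ is at least $\epsilon>0$. Then there is a nilpotent subgroup $H\le F$ of class at most $4$ for which $[F:H]$ and $|\gamma_4(H)|$ are bounded in terms of $\epsilon$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{class4}]
We conclude as in \cite{DMS}. Let $u,v\in F=F(G)$. Since $F$ is nilpotent, $[u,v]$ is the product of the commutators $[u_p,v_p]$ of the $p$-parts of $u$ and $v$. Discarding both $u_p$ and $v_p$ whenever one of them is trivial, we see that $[u,v]$ is an anti-coprime commutator. Its centralizer in $F$ thus has index at most $n$, and Theorem \ref{es} applies to $F$ with $\epsilon=1/n$. The resulting subgroup $H$ has $n$-bounded index in $G$, because $[G:F]\le n!$ by Theorem \ref{anti}.
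\end{proof}

\end{document}
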